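\documentclass{article}
\usepackage{amsmath}
\def\bc{\vskip3mm\begin{center}}
\def\ec{\end{center}\vskip3mm}
\def\R{{\bf R}}
\def\Z{{\bf Z}}

\title{The mKdV deformations of tori of revolution\\
in terms of a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\bc
{\bf \S 1. Introduction}
\ec

In this article we give a short proof of the main theorem of Taimanov's
paper \cite{T2}: every flow of the modified Korteweg--de Vries (mKdV)
hierarchy takes a torus of revolution to tori of revolution of the same
conformal type.

The flows are the rotationally symmetric case of Konopelchenko's
deformations of surfaces \cite{Kon}. They act on a solution $\psi=(r,s)$
of a linear problem, taken at the value $\lambda=-1$ of the spectral
parameter. The height $\varphi$ of the profile curve is then recovered
from $\varphi_x=2rs$, and the difficulty is to show that it remains
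periodic.

This was first shown by Konopelchenko and Taimanov \cite{KT}, by the
argument which is also given in \cite{T2} (see also the survey
\cite[Theorem 8]{T3}). They differentiate $\int rs\,dx$ in time,
substitute the coefficients of the $n$-th flow, and reduce the result to
the integrals $\int (r^2+s^2)D^kq_x\,dx$, where $q$ is the potential and
$D$ is the recursion operator. These integrals are shown to vanish by
induction on $k$, with repeated integration by parts. For the first flow,
and for arbitrary tori, Taimanov \cite{T1} found by direct computation
that the velocity of the surface is periodic. Garay and Langer \cite{GL}
interpreted the evolution of surfaces of revolution by means of curves in
the hyperbolic plane. We have not had access to their text, and so we
compare our proof with that of \cite{KT,T2}.

We let $\lambda$ vary and observe that the height is a Wronskian:
\begin{equation}
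\varphi=2\det(\psi_\lambda,\psi).
\tag{1.1}\label{1.1}
\end{equation}
The computation which verifies this formula shows at the same time that
$\varphi_t$ is a quadratic form in $\psi$ with periodic coefficients, and
the theorem follows. This step involves no integrals, no induction, and
no formula for the flow.

Differentiation in the spectral parameter is not our idea. It is the
basis of the Sym--Pohlmeyer formula \cite{P,Sym}, and, up to a constant
factor, \eqref{1.1} is an entry of Sym's matrix $\Psi^{-1}\Psi_\lambda$.
For closed curves in $\R^3$, Grinevich and Schmidt \cite{GS} used a
Wronskian identity of this kind to express the closing conditions in
spectral terms, and Calini and Ivey \cite{CI} derived these conditions
from the Sym--Pohlmeyer formula. Our contribution is to apply this device
to the height of a surface of revolution.

In \S\S 2 and 3 we set up the deformations and verify the standard facts
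on which both the earlier proof and ours rest (Propositions 1 and 2).
Apart from the basic theory of linear differential equations, no result
is taken from the literature. The proof of the theorem is in \S 4. In
\S 5 we write down the velocity of the profile curve and extend the
theorem to other flows (Proposition 3).

\bc
{\bf \S 2. Tori of revolution and the linear problem}
\ec

All functions are smooth, and surfaces are allowed to have
self-intersections. A regular curve $(\theta(x),\varphi(x))$ in the
half-plane $\theta>0$ generates the surface of revolution
\begin{equation}
Z(x,y)=(\theta(x)\cos y,\ \theta(x)\sin y,\ \varphi(x)).
\tag{2.1}\label{2.1}
\end{equation}
We always choose the parameter $x$ so that
\begin{equation}
\theta_x^2+\varphi_x^2=\theta^2 .
\tag{2.2}\label{2.2}
\end{equation}
The induced metric is then $\theta^2(dx^2+dy^2)$. If $\theta$ and
$\varphi$ are $T$-periodic, we get a torus of revolution, and its
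conformal type is that of the flat torus $\R^2/(T\Z\times2\pi\Z)$.

For a real function $q$, called the potential, consider the linear problem
\begin{equation}
\psi_x=M\psi,\qquad
\psi=\begin{pmatrix}r\\ s\end{pmatrix},\qquad
M=\frac12\begin{pmatrix}\lambda&q\\-q&-\lambda\end{pmatrix}.
\tag{2.3}\label{2.3}
\end{equation}
The following representation is the one used in \cite{KT,T2}.

\medskip
{\bf Proposition 1.}
{\sl 1) If $\psi$ is a nonzero real solution of \eqref{2.3} with
$\lambda=-1$, then the formulae
\begin{equation}
\theta=r^2+s^2,\qquad \varphi_x=2rs
\tag{2.4}\label{2.4}
\end{equation}
define a curve in the half-plane $\theta>0$ which satisfies \eqref{2.2}.

2) The profile curve of every torus of revolution arises in this way. If
$T$ is its period, then $q$ is $T$-periodic and
$\psi(x+T)=\varepsilon\psi(x)$ with $\varepsilon=\pm1$.}

\medskip
Proof of Proposition 1.

Put $w=s+ir$. For $\lambda=-1$ the system \eqref{2.3} reads
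$2w_x-\bar w=iqw$. A nowhere vanishing function $w$ satisfies this
equation with some real $q$ exactly when
${\rm Re}\,\big(\bar w(2w_x-\bar w)\big)=0$, that is, when
\begin{equation}
(|w|^2)_x={\rm Re}\,w^2 .
\tag{2.5}\label{2.5}
\end{equation}

1) A nonzero solution vanishes nowhere, so $\theta=|w|^2>0$. By
\eqref{2.4} and \eqref{2.5} we have $\theta_x+i\varphi_x=w^2$. Taking
absolute values gives \eqref{2.2}.

2) Let $w$ be a smooth square root on $\R$ of the nowhere vanishing
function $\theta_x+i\varphi_x$. Then $|w|^2=\theta$ by \eqref{2.2}, so
\eqref{2.4} and \eqref{2.5} hold. Since $w^2$ is $T$-periodic,
$w(x+T)=\varepsilon w(x)$, and hence $q=(2w_x-\bar w)/(iw)$ is
$T$-periodic. The proposition is proved.

\medskip
In the notation of \cite{T2}, the potential of the Dirac operator is
$U=q/4$ and its zero eigenfunction is $e^{iy/2}\psi$. Up to a
translation, the Weierstrass formulae (2.13) of that paper integrate to
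$Z_1+iZ_2=-i\theta e^{-iy}$, $Z_3=-\varphi$. This is the surface
\eqref{2.1} after a fixed rotation of $\R^3$.

\bc
{\bf \S 3. The mKdV equations and their matrices}
\ec

Given $q(x,t)$ and $n\ge1$, put $a_0=1$, $b_0=q$ and, for $1\le j\le n$,
\begin{equation}
a_{j,x}=q\,b_{j-1,x},\qquad b_j=b_{j-1,xx}+q\,a_j .
\tag{3.1}\label{3.1}
\end{equation}
The real constants of integration may be chosen arbitrarily. Then
$b_{j,x}=Db_{j-1,x}$, where $D=\partial_x^2+q^2+q_x\partial_x^{-1}q$, and
the $n$-th mKdV equation is
\begin{equation}
q_t=b_{n,x}=D^nq_x .
\tag{3.2}\label{3.2}
\end{equation}
With it one associates the second linear problem
\begin{equation}
\psi_t=N\psi,\qquad
N=\frac12\begin{pmatrix}A&S+R\\ S-R&-A\end{pmatrix},
\tag{3.3}\label{3.3}
\end{equation}
where
$$
A=\sum_{j=0}^{n}a_j\lambda^{2n+1-2j},\qquad
S=\sum_{j=0}^{n-1}b_{j,x}\lambda^{2n-1-2j},\qquad
R=\sum_{j=0}^{n}b_j\lambda^{2n-2j}.
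$$
The matrix $2N$ is the matrix $K_n(\lambda)$ of \cite{T2}.

The next proposition is classical, and its second part is proved by the
usual quadratic identity of the resolvent method (see \cite{GD}).

\medskip
{\bf Proposition 2.}
{\sl Let $q$ be a solution of \eqref{3.2} which is $T$-periodic in $x$.
Then, for every $\lambda$, the problems \eqref{2.3} and \eqref{3.3} are
compatible, and $N$ is $T$-periodic in $x$.}

\medskip
Proof of Proposition 2.

Written out in entries, the compatibility condition $M_t-N_x+[M,N]=0$ is
\begin{equation}
A_x=qS,\qquad S_x=\lambda R-qA,\qquad R_x=\lambda S+q_t .
\tag{3.4}\label{3.4}
\end{equation}
Comparing powers of $\lambda$, we see that these are the equations
\eqref{3.1} and \eqref{3.2}. They imply
$(A^2+S^2-R^2)_x=-2Rq_t$, and the right-hand side has degree at most $2n$
in $\lambda$. So for $1\le j\le n$ the coefficient of $\lambda^{4n+2-2j}$
in $A^2+S^2-R^2$ does not depend on $x$. This coefficient is $2a_j$ plus
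a polynomial in the $a_k$, $b_k$, $b_{k,x}$ with $k<j$. Hence
$a_1,b_1,\dots,a_n,b_n$ are, one after another, $T$-periodic. The
proposition is proved.

\bc
{\bf \S 4. Preservation of tori by the mKdV flows}
\ec

Let $\Sigma$ be a torus of revolution with period $T$, and let $q_0$,
$\psi_0$, and $\varepsilon$ be given by Proposition 1. Let $q(x,t)$ be a
solution of \eqref{3.2}, $T$-periodic in $x$ and defined for $t$ in an
interval containing $0$, with $q(x,0)=q_0(x)$. By compatibility,
\eqref{2.3} and \eqref{3.3} have, for each real $\lambda$, a unique common
solution $\psi(x,t,\lambda)$ with $\psi(0,0,\lambda)=\psi_0(0)$. It
vanishes nowhere, it is smooth in all three variables, and
$\psi(x,0,-1)=\psi_0(x)$.

By Proposition 1, the function $\psi(\cdot,t,-1)$ defines a surface of
revolution $\Sigma_t$, uniquely up to a translation along the axis. The
family $\Sigma_t$ is the {\it $n$-th mKdV deformation} of $\Sigma$.

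\medskip
{\bf Theorem 1} (\cite{KT,T2}){\bf .}
{\sl For all $n\ge1$ and all $t$, the surface $\Sigma_t$ is a torus of
revolution conformally equivalent to $\Sigma$.}

\medskip
Proof of Theorem 1.

Put $W=\det(\psi_\lambda,\psi)$. Differentiating \eqref{2.3} in $\lambda$
gives $\psi_{\lambda x}=M_\lambda\psi+M\psi_\lambda$. Since $M$ is
traceless, $\det(M\psi_\lambda,\psi)+\det(\psi_\lambda,M\psi)=0$. The same
applies to \eqref{3.3} and $N$. Therefore
\begin{equation}
W_x=\det(M_\lambda\psi,\psi)=rs,\qquad
W_t=\det(N_\lambda\psi,\psi).
\tag{4.1}\label{4.1}
\end{equation}
From now on $\lambda=-1$. By the first equality, the profile curve of
$\Sigma_t$ is
$$
\theta=r^2+s^2,\qquad \varphi=2W .
$$

For fixed $x$, the functions $\psi(x+T,t)$ and $\varepsilon\psi(x,t)$
solve the same equation \eqref{3.3}, because $N$ is periodic. They agree
at $t=0$, and hence for all $t$. It follows that $\theta$ and
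$\varphi_t=2\det(N_\lambda\psi,\psi)$ are $T$-periodic, both being
quadratic forms in $\psi$ with periodic coefficients. Thus
$\varphi(x+T,t)-\varphi(x,t)$ does not depend on $t$, and it vanishes at
$t=0$.

So the profile curve is $T$-periodic for every $t$, and $\Sigma_t$ is a
conformal immersion of the same flat torus $\R^2/(T\Z\times2\pi\Z)$. The
theorem is proved.

\bc
{\bf \S 5. The velocity of the profile curve and other flows}
\ec

The proof gives the motion of the profile curve explicitly. Since
$\theta_x=s^2-r^2$, expanding \eqref{3.3} and \eqref{4.1} yields
\begin{equation}
\theta_t=-A\theta_x+S\varphi_x,\qquad
\varphi_t=A_\lambda\varphi_x+S_\lambda\theta_x+R_\lambda\theta ,
\tag{5.1}\label{5.1}
\end{equation}
with the coefficients evaluated at $\lambda=-1$.

\medskip
{\bf Example.}
For $n=1$ and $a_1=q^2/2$, the equation \eqref{3.2} is
$q_t=q_{xxx}+\frac32q^2q_x$, and \eqref{5.1} becomes
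$$
\theta_t=\Big(1+\frac{q^2}{2}\Big)\theta_x-q_x\varphi_x,\qquad
\varphi_t=\Big(3+\frac{q^2}{2}\Big)\varphi_x+q_x\theta_x-2q\theta .
$$

The form of $N$ played no part in \S 4, and the vanishing of
$\varphi(x+T,0)-\varphi(x,0)$ was used only in the last step. The same
lines therefore prove a more general statement.

\medskip
{\bf Proposition 3.}
{\sl Let $q(x,t)$ be $T$-periodic in $x$. Let $N(x,t,\lambda)$ be any
real traceless matrix, smooth for $\lambda$ near $-1$ and $T$-periodic in
$x$, such that $M_t-N_x+[M,N]=0$ for these $\lambda$. If a real solution
of $\psi_x=M\psi$, $\psi_t=N\psi$ with $\lambda=-1$ is $T$-periodic or
$T$-antiperiodic at $t=0$, then it remains so, and $\int_0^T rs\,dx$ does
not depend on $t$. In particular, such a flow preserves tori of
revolution and their conformal types.}

\medskip
It is noted in \cite{T2} that the sine-Gordon equation $u_{xt}=\sin u$,
with $q=u_x$, has the same problem \eqref{2.3} and yet does not preserve
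tori. This is consistent with Proposition 3. For that equation
$$
N=\frac1{2\lambda}
\begin{pmatrix}\cos u&-\sin u\\-\sin u&-\cos u\end{pmatrix},
$$
and this matrix is $T$-periodic only if $\int_0^Tq\,dx\in2\pi\Z$. The
condition fails already for the Clifford torus, for which $T=2\pi$,
$q=\sqrt2\sin x/(\sqrt2-\sin x)$, and the integral equals
$2\pi(2-\sqrt2)$.

\end{document}
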